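\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{cor}[thm]{\textsc{Corollary}}
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{question}[thm]{\textsc{Question}}
\theoremstyle{definition}
\newtheorem{example}[thm]{\textsc{Example}}
\newtheorem*{defn}{\textsc{Definition}}
\newtheorem*{rem*}{\textsc{Remark}}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Trig}{Trig}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\h}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Thm}{\textsc{Theorem}}
\newcommand{\Prop}{\textsc{Proposition}}
\newcommand{\Lem}{\textsc{Lemma}}
\newcommand{\Cor}{\textsc{Corollary}}

\title{\textsc{Beurling-Fourier Algebras Beyond the Complexification}}
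\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the motion groups $V\rtimes K$, with $K$ compact and connected, for which the spectrum of every Beurling-Fourier algebra lies in the complexification. This happens exactly when all stabilisers in $K$ have normal identity component. In every other case, and in particular for the Euclidean motion group of $\mathbb R^3$, some Beurling-Fourier algebra has a Hilbert cube of characters outside the complexification. The same is shown for a large class of Lie groups and for some totally disconnected groups, whose complexification is trivial.
\end{abstract}

\noindent
{\it 2020 Mathematics Subject Classification:} 43A30, 46J15, 22D25, 22E30.

\section{\textsc{Introduction}}

The Fourier algebra $A(G)$ of a locally compact group $G$ is the algebra of coefficients of the left regular representation $\lambda$, normed as the predual of $VN(G)$. Eymard \cite{Eym} proved that its only characters are the evaluations at points of $G$. A weight makes the algebra smaller and can create new characters. For instance, the functions on $\mathbb R$ whose Fourier transforms are integrable against $e^{|x|}$ extend to a strip in $\mathbb C$, and this strip is the spectrum of the algebra they form.

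Such Beurling-Fourier algebras were introduced for non-abelian groups in \cite{LS,LST,ORS}. The weight is encoded by its inverse, an injective operator $\omega\in VN(G)$ with dense range such that
$$\omega\otimes\omega=\Gamma(\omega)\Omega$$
for a contraction $\Omega$, where $\Gamma$ is the coproduct. The algebra is $A(G,\omega)=\omega A(G)$. The guiding expectation of the subject is that, as on $\mathbb R$, all characters come from points of a complexification of $G$.

Ludwig, Spronk and Turowska \cite{LST} confirmed this for central weights on compact groups. Ghandehari, Lee, Ludwig, Spronk and Turowska \cite{GLLST} treated particular weights on several Lie groups, including the Heisenberg group and the motion group $E(2)$, and Lee and Lee \cite{LL} studied the evaluation at complex points on further Lie groups. Giselsson and Turowska \cite{GT} gave the problem its general form. They defined $G_{\mathbb C,\lambda}$ as the set of non-zero closed operators $T$, affiliated with $VN(G)$, for which $\Gamma(T)=T\otimes T$, and conjectured that
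\begin{equation}\label{conj}
\spec A(G,\omega)\subset G_{\mathbb C,\lambda}
\end{equation}
for all $G$ and $\omega$ \cite[Question 5.1]{GT}. They proved this for all weights on [SIN]-groups, and on arbitrary groups for weights extended from abelian or compact subgroups.

\medskip

In this paper we settle the conjecture for all motion groups $G=V\rtimes K$, where $K$ is a compact connected Lie group acting linearly on a real vector space $V$ of finite dimension. The answer (\Thm~\ref{main}) is that \emph{the inclusion \eqref{conj} holds for all weights if and only if the stabiliser $\mathfrak k_v$ of every $v\in V$ is an ideal of the Lie algebra $\mathfrak k$.} So it holds for $E(2)$ and $\mathbb C^2\rtimes SU(2)$, and it fails for $E(n)=\mathbb R^n\rtimes SO(n)$ when $n\geq3$ and for $\mathbb C^2\rtimes U(2)$. All these groups are amenable, unimodular, of type I and of polynomial growth, so none of these properties decides the question.

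When the inclusion fails for such a group, no finite-dimensional complexification can restore it, since for a suitable weight the spectrum contains a Hilbert cube. The construction applies to every connected Lie group in which the centraliser of some $D\in\mathfrak g$ acts unboundedly on the part of $\mathfrak g$ where $\ad D$ is invertible (\Thm~\ref{lie}). It also applies to totally disconnected groups such as $PGL_2(\mathbb Q_p)$, and even to an increasing union of compact open subgroups (\Thm~\ref{td}). This contrasts with discrete groups, where the spectrum is always $G$ \cite{GT}.

Both directions turn on the identity $S(\sigma)\sigma=S(\omega)\omega$ found in \cite{GT}, where $\sigma$ is a character and $S$ is the antipode. It is a form of Cauchy's theorem: a product of two functions has the same Haar integral over the orbit of $\sigma$ as over $G$. To violate it, we take a holomorphic function $F$ on a Hilbert ball, with values in $L^2(G)$, and add up its values at points $y_j\to0$ after translating them to widely separated places in $G$. This is multiplicative up to cross terms. An inequality of Hardy type confines the cross terms to an ideal which is almost invisible at those places. The sum therefore determines $F$, and each point of the ball gives a character. To prove the identity, we show that the Haar integral of a cube converges in the weighted norm when the stabilisers are ideals.

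\medskip

Section 2 recalls what we need from \cite{GT}. Section 3 contains the construction and its applications. In Section 4 we show that on motion groups the antipode identity alone characterises the points of the complexification, and we complete the classification. Section 5 lists what remains open.

\section{\textsc{Beurling-Fourier Algebras}}

Write $\h=L^2(G)$. The coproduct is $\Gamma(x)=W^*(I\otimes x)W$, where $(W\xi)(s,t)=\xi(ts,t)$. It is co-commutative, and the same formula defines it on affiliated operators. The antipode is $S(x)=Jx^*J$, where $J$ is complex conjugation of functions. Tensor products of closed operators are understood to be closed.

A \emph{weight inverse} is an operator $\omega\in VN(G)$ with $\ker\omega=\ker\omega^*=\{0\}$ such that $\omega\otimes\omega=\Gamma(\omega)\Omega$ for a contraction $\Omega\in VN(G\times G)$, which is then unique. The space $A(G,\omega)=\omega A(G)$, with the norm $\|\omega u\|=\|u\|_{A(G)}$, is a Banach algebra under pointwise multiplication, and its dual is $VN(G)$. We use three facts from \cite{GT}. First, with the weak$^*$ topology,
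$$\spec A(G,\omega)=\{\sigma\in VN(G)\;|\;\sigma\otimes\sigma=\Gamma(\sigma)\Omega,\ \sigma\ne0\}$$
\cite[Section 4.1]{GT}. The inclusion \eqref{conj} means that every such $\sigma$ equals $T\omega$ for some $T\in G_{\mathbb C,\lambda}$. Second, every $T\in G_{\mathbb C,\lambda}$ has the form $\lambda(s)e^{a}$ with $a$ selfadjoint, and so is injective \cite[Proposition 3.3]{GT}. Third, if $\sigma\in\spec A(G,\omega)$ and $\sigma^*(\h)\cap\omega^*(\h)\neq\{0\}$, then
\begin{equation}\label{anti}
S(\sigma)\sigma=S(\omega)\omega
\end{equation}
\cite[Proposition 4.2]{GT}.

\begin{defn}
We call $G$ \emph{tame} if, for every weight inverse $\omega$ and every $\sigma\in\spec A(G,\omega)$, the operator $\omega\xi\mapsto\sigma\xi$ is closable with closure in $G_{\mathbb C,\lambda}$.

Let $\mathbb B$ be the closed unit ball of $\ell^2$ with the weak topology. We call $G$ \emph{wild} if there are a positive weight inverse $\omega$ and a continuous injection $y\mapsto\sigma_y$ of $\mathbb B\setminus\{0\}$ into $\spec A(G,\omega)$ with $\ker\sigma_y\neq\{0\}$ for all $y$.
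\end{defn}

Tame groups satisfy \eqref{conj} for all weights. In the wild case no $\sigma_y$ has the form $T\omega$, because $T\omega$ is injective. Moreover, the spectrum then contains a Hilbert cube, and hence a copy of every compact metrisable space.

\begin{lem}\label{sub}
Let $G_1$ be a closed subgroup of $G$. If $G_1$ is wild, so is $G$. If \eqref{anti} holds for all weight inverses and all characters on $G$, the same is true on $G_1$.
\end{lem}
\begin{proof}
The canonical embedding $VN(G_1)\to VN(G)$ is a normal unital injective $*$-homomorphism which intertwines the coproducts and the antipodes. It therefore preserves kernel projections, weight inverses and characters.
\end{proof}

\section{\textsc{Characters outside the Complexification}}

\subsection{\textsc{A Construction of Weight Inverses}}

\begin{thm}\label{construct}
Let $G$ be second countable. Assume that there are positive injective contractions $\alpha,\kappa\in VN(G)$ and a sequence $(g_n)$ in $G$ such that
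\begin{enumerate}
\item[$(a)$] $\alpha^2\otimes\alpha^2\leq2\Gamma(\alpha^2)$;
\item[$(b)$] $(\alpha\otimes I)\Gamma(\kappa^2)(\alpha\otimes I)\leq2(I\otimes\kappa^2)$;
\item[$(c)$] each $\lambda(g_n)$ commutes with $\alpha$, and $\kappa\lambda(g_n)^*\to0$ strongly.
\end{enumerate}
Then $G$ is wild.
\end{thm}

Condition $(b)$ is the inequality of Hardy type mentioned in the introduction. Both of its sides are quadratic in $\kappa$. This is what allows arbitrarily large multiples of translates of $\kappa$ to be added to a weight, as the next lemma shows. For an injective operator $x$ we put $\|x^{-1}\xi\|=\infty$ if $\xi$ is not in the range of $x$.

\begin{lem}\label{form}
Assume $(a)$ and $(b)$. Let $(c_j)$ be a countable family of operators of the form $r\kappa\lambda(g)$, where $r>0$ and $\lambda(g)$ commutes with $\alpha$. Suppose that
$$q(\xi)=\|\alpha^{-1}\xi\|^2+\sum_j\|c_j\xi\|^2$$
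is finite on a dense subspace. Then $q(\xi)=\|\beta^{-1}\xi\|^2$ for a positive injective contraction $\beta\in VN(G)$, and
\begin{equation}\label{module}
\|\alpha^{-1}\beta\|\leq1,\qquad\|c_j\beta\|\leq1,\qquad\|\Gamma(\beta)^{-1}(\alpha\otimes\beta)\|=\|\Gamma(\beta)^{-1}(\beta\otimes\alpha)\|\leq\sqrt2 .
\end{equation}
\end{lem}
\begin{proof}
The form $q$ is closed, dominates $\|\cdot\|^2$ and is invariant under the unitaries of $VN(G)'$. This gives $\beta$ and the first two bounds. Amplifying $q$ and conjugating by $W$, we get
$$\|\Gamma(\beta)^{-1}\Psi\|^2=\|\Gamma(\alpha)^{-1}\Psi\|^2+\sum_j\|\Gamma(c_j)\Psi\|^2,\qquad\Psi\in\h\otimes\h .$$
Conjugating $(b)$ by $\lambda(g)\otimes\lambda(g)$ shows that $\|\Gamma(c_j)(\alpha\otimes I)\Psi\|^2\leq2\|(I\otimes c_j)\Psi\|^2$. Together with $(a)$ this gives
$$\|\Gamma(\beta)^{-1}(\alpha\otimes\beta)\Psi\|^2\leq2\|(I\otimes\alpha^{-1}\beta)\Psi\|^2+2\sum_j\|(I\otimes c_j\beta)\Psi\|^2=2\|\Psi\|^2 .$$
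The two legs can be exchanged by co-commutativity.
\end{proof}

We also need a weighted symmetric Fock space. Let $\mathcal F=\bigoplus_{n\geq1}\mathrm{Sym}^n(\ell^2)$, and put $e_y=(y^{\otimes n}/n)_{n\geq1}$ for $y\in\mathbb B$. The map $y\mapsto e_y$ is injective and weakly continuous, and $\|e_y\|\leq2\|y\|$. Using the inclusions $\mathrm{Sym}^{n+n'}\subset\mathrm{Sym}^n\otimes\mathrm{Sym}^{n'}$, define $\Delta:\mathcal F\to\mathcal F\otimes\mathcal F$ by
$$\Delta\phi=\bigoplus_{n+n'=l}\frac{l}{nn'}\,\phi,\qquad\phi\in\mathrm{Sym}^l(\ell^2).$$
It is bounded, since $\sum_{n+n'=l}(1/n+1/n')^2\leq4\sum_n n^{-2}$, and $\Delta e_y=e_y\otimes e_y$. For $F\in\h\otimes\mathcal F$ we write $F(y)=(I\otimes e_y^*)F\in\h$.

\begin{proof}[Proof of \Thm~\ref{construct}]
\emph{Step 1: two auxiliary weights.} Put $\eps_1=1/2$, $\eps_{j+1}=\eps_j^{j+1}$ and $r_j=\eps_j^{-j}$. Then
\begin{equation}\label{tail}
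\sum_{l>j}\eps_l\leq2\eps_j/r_j .
\end{equation}
Fix a sequence $(\xi_l)$ in $\alpha(\h)$ which is dense in $\h$. By $(c)$ we can pass to a subsequence of $(g_n)$ such that
\begin{equation}\label{choice}
\sum_{i<j}r_j^4\|\kappa\lambda(g_j^{-1}g_i)\xi_l\|^2\leq2^{-j},\qquad l\leq j .
\end{equation}
Hence \Lem~\ref{form} applies to the family $\{r_j^2\kappa\lambda(g_j^{-1}g_i)\;|\;i<j\}$. Let $\beta_1$ be the resulting operator.

Next consider the form $q_0$ of the family $\{r_j\kappa\lambda(g_j^{-1})\;|\;j\geq1\}$. For a unit vector $\xi$,
$$q_0(\lambda(g_i)\beta_1\xi)\leq1+\sum_{j\leq i}r_j^2+\sum_{j>i}r_j^{-2}\leq4r_i^2 .$$
So $q_0$ is densely defined too, and the corresponding operator $\beta_0$ satisfies $\|\beta_0^{-1}\lambda(g_i)\beta_1\|\leq2r_i$.

\emph{Step 2: the operators $\tilde\omega$ and $\tilde\sigma_y$.} Take a countable norm dense subset of the unit sphere of $\ell^2$, and list it as a sequence $(z_j)$ in which every point occurs infinitely often. On $\mathcal K=\h\oplus(\h\otimes\mathcal F)$ define operators with values in $\h$ by
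$$\tilde\sigma_y(u,F)=\beta_1F(y),\qquad\tau_0(u,F)=\beta_0u,\qquad\tau_j=\lambda(g_j)\tilde\sigma_{\eps_jz_j},\qquad\tilde\omega=\sum_{j\geq0}\tau_j .$$
We have $\|\alpha^{-1}\tau_0\|\leq\|\beta_0^{-1}\tau_0\|=1$ and, for $j\geq1$,
\begin{equation}\label{tau}
\|\tau_j\|\leq\|\alpha^{-1}\tau_j\|\leq2\eps_j,\qquad\|\beta_0^{-1}\tau_j\|\leq4r_j\eps_j .
\end{equation}
In particular the series for $\tilde\omega$ converges in norm. The range of $\tilde\omega$ contains that of $\beta_0$, so it is dense.

\emph{Step 3: $\tilde\omega$ is injective.} Let $\tilde\omega(u,F)=0$, and apply $\kappa\lambda(g_j^{-1})$ to this equation. The term with $\tau_j$ becomes $\kappa\beta_1F(\eps_jz_j)$. By \eqref{module}, the term with $\tau_0$ is $O(r_j^{-1})$ and the terms with $1\leq i<j$ add up to $O(r_j^{-2})$. By \eqref{tail}, the terms with $i>j$ add up to $O(r_j^{-1})$. Therefore
$$\|\kappa\beta_1F(\eps_jz_j)\|=O(\eps_j^{\,j}).$$
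If $z$ belongs to our dense set, then $t\mapsto\kappa\beta_1F(tz)$ is a convergent power series on $(-1,1)$. Along a sequence tending to $0$ it decays faster than every power of $t$, so all its coefficients vanish. Now $\kappa\beta_1$ is injective and the vectors $z^{\otimes n}$ are total in $\mathcal F$. Thus $F=0$, and then $u=0$.

\emph{Step 4: the cocycle.} The operators of Step 2 are rows with entries in $VN(G)$, and we apply $\Gamma$ to them entrywise. We define
$$\tilde\Omega:\mathcal K\otimes\mathcal K\to(\h\otimes\h)\oplus(\h\otimes\h\otimes\mathcal F)$$
by giving its two components. By \eqref{module}, $\Omega_1=\Gamma(\beta_1)^{-1}(\beta_1\otimes\beta_1)$ is bounded. The second component of $\tilde\Omega$ is $\Omega_1\otimes\Delta^*$ on the summand $(\h\otimes\mathcal F)\otimes(\h\otimes\mathcal F)$, and zero on the other three summands. As $e_y^*\Delta^*=e_y^*\otimes e_y^*$, this already ensures that
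$$\Gamma(\tilde\sigma_y)\tilde\Omega=\tilde\sigma_y\otimes\tilde\sigma_y\quad(y\in\mathbb B),\qquad\Gamma(\tau_j)\tilde\Omega=\tau_j\otimes\tau_j\quad(j\geq1).$$
The remaining part of $\tilde\omega\otimes\tilde\omega$ is
$$R=\tau_0\otimes\tau_0+\sum_{0\leq i<l}(\tau_i\otimes\tau_l+\tau_l\otimes\tau_i).$$
By \eqref{module}, the operators $\Gamma(\beta_0)^{-1}(\tau_i\otimes\tau_l)$ and $\Gamma(\beta_0)^{-1}(\tau_l\otimes\tau_i)$ have norm at most $\sqrt2\,\|\beta_0^{-1}\tau_i\|\,\|\alpha^{-1}\tau_l\|$. These numbers are summable over $i<l$ by \eqref{tail} and \eqref{tau}. So $\Gamma(\beta_0)^{-1}R$ is bounded, and we take it as the first component. Then $\tilde\Omega$ has entries in $VN(G\times G)$ and $\Gamma(\tilde\omega)\tilde\Omega=\tilde\omega\otimes\tilde\omega$.

\emph{Step 5: return to $VN(G)$.} By Steps 2 and 3, the polar decomposition $\tilde\omega=(\tilde\omega\tilde\omega^*)^{1/2}U$ has a unitary $U:\mathcal K\to\h$, with entries in $VN(G)$. With $c=\|\tilde\Omega\|^{-1}$ put
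$$\omega=c\,\tilde\omega U^*,\qquad\sigma_y=c\,\tilde\sigma_yU^*,\qquad\Omega=c\,\Gamma(U)\tilde\Omega(U^*\otimes U^*).$$
Then $\omega$ is a positive weight inverse with cocycle $\Omega$, and $\Gamma(\sigma_y)\Omega=\sigma_y\otimes\sigma_y$. The map $y\mapsto\sigma_y$ is continuous and injective on $\mathbb B$, with $\sigma_0=0$. Every $\sigma_y$ vanishes on $U(\h\oplus0)$.
\end{proof}

\begin{rem*}
In \cite[Section 5]{GT} the conjecture is related to four statements: $\ker\Omega^*=\{0\}$; the identity \eqref{anti}; $\sigma^*(\h)\cap\omega^*(\h)\ne\{0\}$; and that every character is a weight inverse. All four fail here. The first fails because $\Delta$ vanishes on $\mathrm{Sym}^1(\ell^2)$, and each of the others would force $\sigma_y$ to be injective.
\end{rem*}

\subsection{\textsc{Lie Groups and Totally Disconnected Groups}}

We derive condition $(b)$ from a qualitative uncertainty principle. Let $L$ be a second countable locally compact abelian group with a continuous homomorphism into $G$. Let $E$ be the spectral measure on $\widehat L$ of the resulting representation of $L$ on $\h$. For $f\in C_0(\widehat L)$ put $\pi(f)=\int f\,dE\in VN(G)$ and $f_t=f(\cdot+t)$.

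\begin{lem}\label{hardy}
Let $\alpha\in VN(G)$ be a positive contraction such that
\begin{equation}\label{up}
\lim_{t\to\infty}\|\alpha\,\pi(f_t)\,\alpha\|=0\qquad\text{for all }f\in C_0(\widehat L).
\end{equation}
Then there is $f\in C_0(\widehat L)$ with $0<f\leq1$ such that $\kappa=\pi(f)^{1/2}$ satisfies $(b)$.
\end{lem}
\begin{proof}
Choose $f^{(0)}\in C_0(\widehat L)$ with $0<f^{(0)}\leq1/2$, and define $f^{(n+1)}(t)=\|\alpha\,\pi(f^{(n)}_t)\,\alpha\|$. By \eqref{up} all these functions lie in $C_0(\widehat L)$, and they are bounded by $1/2$. For $f=\sum_{n\geq0}2^{-n}f^{(n)}$ we get
$$\|\alpha\,\pi(f_t)\,\alpha\|\leq\sum_{n\geq0}2^{-n}f^{(n+1)}(t)\leq2f(t).$$
Since $\Gamma(\pi(f))=\int\pi(f_t)\otimes dE(t)$, this is $(b)$.
\end{proof}

For an element $D$ of a Lie algebra $\mathfrak g$, let $\mathfrak g^1(D)=\bigcap_n(\ad D)^n\mathfrak g$. This is the largest invariant subspace on which $\ad D$ is invertible. The next proof uses the familiar fact that a measure on an analytic generating set has an absolutely continuous convolution power, compare \cite{RS}.

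\begin{thm}\label{lie}
Let $G$ be a connected Lie group. Suppose that, for some $D\in\mathfrak g$, the group $\{g\in G\;|\;\Ad(g)D=D\}$ has an unbounded orbit in $\mathfrak g^1(D)$. Then $G$ is wild.
\end{thm}
\begin{proof}
Choose $X\in\mathfrak g^1(D)$ and $g_n\in G$ with $\Ad(g_n)D=D$ and $s_n=|\Ad(g_n)X|\to\infty$. For $Y\in\mathfrak g$ let $\hat Y$ be the selfadjoint operator with $\lambda(\exp tY)=e^{it\hat Y}$. Put $\alpha=(I+\hat D^2)^{-1/2}$. It commutes with $\lambda(g_n)$, and $(a)$ follows from $1+(s+t)^2\leq2(1+s^2)(1+t^2)$. We take $L=\mathbb R$ and $\pi(f)=f(\hat X)$.

It is enough to prove \eqref{up} for real $f$ of the form $f(s)=\int\varphi(a)e^{ias}da$ with $\varphi\in L^1(\mathbb R)$. Fix $\delta>0$, let $X_\theta=e^{\theta\ad D}X$ and put
$$Q_t=\frac1{2\delta}\int_{-\delta}^{\delta}f(\hat X_\theta+t)\,d\theta=\frac1{2\delta}\int_{-\delta}^{\delta}\int_{\mathbb R}\varphi(a)e^{iat}\lambda(\exp aX_\theta)\,da\,d\theta .$$
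As $\|(e^{i\theta\hat D}-I)\alpha\|\leq|\theta|$, we have $\|\alpha\,\pi(f_t)\,\alpha\|\leq\|Q_t\|+2\delta\|f\|_\infty$. So it suffices to show that $\|Q_t\|\to0$.

The span of the vectors $(X_\theta,1)\in\mathfrak g\oplus\mathbb R$, $|\theta|<\delta$, contains $((\ad D)^nX,0)$ for all $n\geq1$. Since $X\in\mathfrak g^1(D)$, it contains $(X,0)$ and hence $(0,1)$. The corresponding one-parameter subgroups therefore generate a group of the form $M\times\mathbb R$, where $M$ is an analytic subgroup of $G$. In other words, $M\times\mathbb R$ is the union of the images of the analytic maps
$$(a_i,\theta_i)_{i=1}^k\mapsto\big(\exp(a_1X_{\theta_1})\cdots\exp(a_kX_{\theta_k}),\ a_1+\dots+a_k\big),\qquad k\geq1 .$$
By Sard's theorem one of these maps is a submersion at some point, and so almost everywhere. For this $k$ there is $\psi\in L^1(M\times\mathbb R)$, independent of $t$, with
$$Q_t^k=\int_M\int_{\mathbb R}\psi(m,a)e^{iat}\lambda(m)\,da\,dm .$$
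The Riemann-Lebesgue lemma and dominated convergence give $\|Q_t^k\|\to0$. Since $Q_t$ is selfadjoint, \eqref{up} follows. Let $\kappa=f(\hat X)^{1/2}$ be given by \Lem~\ref{hardy}.

It remains to verify $(c)$. We may assume that $Y_n=s_n^{-1}\Ad(g_n)X$ converges to a unit vector $Y\in\mathfrak g^1(D)$. The eigenvalues of $\ad Y_n$ tend to $0$, so $\ad Y$ is nilpotent. It is non-zero because $[D,Y]\ne0$. Hence $\exp tY\to\infty$ in $G$, and $\ker\hat Y=\{0\}$. Given a unit vector $\xi$ and $\eps>0$, choose $\chi\in C_c(\mathbb R)$, with $0\leq\chi\leq1$ and $\chi=1$ near $0$, such that $\langle\chi(\hat Y)\xi,\xi\rangle<\eps$. For large $n$,
$$\|\kappa\lambda(g_n)^*\xi\|^2=\langle f(s_n\hat Y_n)\xi,\xi\rangle\leq\langle\chi(\hat Y_n)\xi,\xi\rangle+\eps<2\eps,$$
because $\hat Y_n\to\hat Y$ in the strong resolvent sense. Now \Thm~\ref{construct} applies.
\end{proof}

\begin{cor}\label{stab}
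Let $G$ be a connected Lie group, let $\mathfrak k\subset\mathfrak g$ be the Lie algebra of a compact subgroup, and let $v\in\mathfrak g$ with $\ad v$ nilpotent. If $\mathfrak k_v=\{D\in\mathfrak k\;|\;[D,v]=0\}$ is not an ideal of $\mathfrak k$, then $G$ is wild.
\end{cor}
\begin{proof}
There are $D\in\mathfrak k_v$ and $X\in[D,\mathfrak k]$ with $[X,v]\neq0$. Since $\ad D$ is semisimple, $X\in\mathfrak g^1(D)$. The elements $\exp nv$ centralise $D$, and $\Ad(\exp nv)X$ is a non-constant polynomial in $n$.
\end{proof}

\begin{example}
In $E(3)$, let $D$ generate the rotations about an axis, let $X$ generate the rotations about a perpendicular axis, and let $g_n$ translate along the first axis. So $E(3)$ is wild. The solvable group $\mathbb C^2\rtimes\mathbb R$, where $t$ acts by $e^{it}\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, also has polynomial growth and is wild: take for $D$ the generator of $\mathbb R$, and $g_n=\exp nD$. The choice $g_n=\exp(\pm nD)$ works as well whenever $\ad D$ has an eigenvalue outside $i\mathbb R$.
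\end{example}

A totally disconnected group has no non-trivial one-parameter subgroups, so for it $G_{\mathbb C,\lambda}=\lambda(G)$.

\begin{thm}\label{td}
Let $\mathbb F$ be a non-archimedean local field with ring of integers $\mathcal O$. Then $\mathbb F\rtimes\mathbb F^\times$, $PGL_2(\mathbb F)$ and $\mathbb F^2\rtimes GL_2(\mathcal O)$ are wild. The last group is an increasing union of compact open subgroups.
\end{thm}
\begin{proof}
Each of the groups contains the group $\mathcal O\rtimes\mathcal O^\times$ of matrices $\left(\begin{smallmatrix}u&x\\0&1\end{smallmatrix}\right)$. Let $\varpi$ be a uniformiser, and let $p_k$ be the projection onto the vectors fixed by $U_k=1+\varpi^k\mathcal O\subset\mathcal O^\times$. Put $\alpha^2=\sum_{k\geq1}2^{-k}p_k$. Then $\alpha$ is injective, and $(a)$ follows from $p_j\otimes p_k\leq\Gamma(p_{\max(j,k)})$.

Take $L=\mathcal O$, so that $\widehat L\simeq\mathbb F/\mathcal O$ is discrete. The group $U_k$ permutes the orthogonal projections $E(\{t\})$. Averaging over it gives $\|p_kE(\{t\})p_k\|\leq1/\#(U_kt)$, which tends to $0$ as $t\to\infty$. Since $\|\alpha(I-p_k)\|\to0$, we obtain \eqref{up}, and \Lem~\ref{hardy} provides $\kappa$.

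Let $g_n=\mathrm{diag}(\varpi^{-n},1)$ in the first two groups, and let $g_n$ be the translation by $(0,\varpi^{-n})$ in the third. Then $g_n$ commutes with $\mathcal O^\times$, and $g_nlg_n^{-1}\to\infty$ for every $l\in L$ other than the identity. By dominated convergence, $\lambda(g_n)E(\{t\})\lambda(g_n)^*\to0$ weakly for every $t$. This gives $(c)$. Finally, the third group is the union of the subgroups $\varpi^{-n}\mathcal O^2\rtimes GL_2(\mathcal O)$.
\end{proof}

In \cite{ORS,AGST} weight inverses are required to be multipliers of $C_r^*(G)$ with dense ranges. This continuity condition does not rescue \eqref{conj}.

\begin{prop}\label{cont}
For $G=SL_2(\mathbb R)$ and $G=PGL_2(\mathbb F)$, the positive weight inverse of \Thm~\ref{construct} can be chosen in $M(C_r^*(G))$, with $\omega C_r^*(G)$ dense in $C_r^*(G)$.
\end{prop}
\begin{proof}
For $SL_2(\mathbb R)$ take $D=\mathrm{diag}(1,-1)$, $X\neq0$ strictly upper triangular and $g_n=\exp nD$. For $PGL_2(\mathbb F)$ take the data above. Put $\mathcal A=C_r^*(G)$. In both cases $\alpha,\kappa\in M(\mathcal A)$, the space $\alpha\mathcal A$ is dense, and $g_nlg_n^{-1}\to\infty$ for $l\in L$ other than the identity. By \cite{CHH}, $\|p\lambda(g)p\|\to0$ as $g\to\infty$ whenever $p$ is a finite sum of isotypic projections of the standard maximal compact subgroup. Hence $\|x^*\lambda(g)x\|\to0$ for $x\in\mathcal A$, and dominated convergence over $L$ gives $\|\kappa\lambda(g_n)^*x\|\to0$.

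Let $(x_l)$ be a dense sequence in $\alpha\mathcal A$. For either family in Step 1, let $B_N$ be the square of the operator given by \Lem~\ref{form} for the members $c$ with $j\leq N$. Thus $B_N=\alpha(I+\sum\alpha c^*c\alpha)^{-1}\alpha\in M(\mathcal A)$. If $C$ is the column of the members with $j=N+1$, then
$$B_N-B_{N+1}=B_{N+1}C^*CB_N,\qquad\|B_{N+1}C^*\|\leq1 .$$
When choosing $g_{N+1}$ we can require, besides \eqref{choice}, that $\|CB_Nx_l\|+\|Cx_l\|\leq2^{-N}$ for $l\leq N$ and for both families. Then $B_N$ converges strictly. By monotone convergence of forms \cite{Sim} the two limits are $\beta_0^2$ and $\beta_1^2$. Therefore
$$\tilde\omega\tilde\omega^*=\beta_0^2+\sum_{i,j\geq1}\langle e_{\eps_jz_j},e_{\eps_iz_i}\rangle\lambda(g_i)\beta_1^2\lambda(g_j)^*$$
lies in $M(\mathcal A)$, and so does $\omega$. Moreover $\beta_0^{-1}x_l$ is bounded and $\beta_0^2\leq\tilde\omega\tilde\omega^*$. So $x_lx_l^*$ is dominated by a multiple of $\omega^2$, which implies $x_l\in\overline{\omega\mathcal A}$.
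\end{proof}

\section{\textsc{The Spectrum for Motion Groups}}

In this section $G=V\rtimes K$, where $K$ is a compact connected Lie group acting orthogonally on a Euclidean space $V$. We write $k.v=kvk^{-1}$ for the action. Haar measure in the coordinates $kv$ is $dk\,dv$. The right translations $(g\cdot f)(x)=f(xg)$ are unitary on $\h$ and commute with $VN(G)$.

Fix a weight inverse $\omega$ and $\sigma\in\spec A(G,\omega)$. Let $H=\omega(\h)$, with the Hilbert norm $\|\omega\xi\|_H=\|\xi\|$. Then $G$ acts unitarily on $H$, and $f\mapsto f^\sigma=\sigma\omega^{-1}f$ is a bounded equivariant map from $H$ to $\h$. The identity $W(\sigma\otimes\sigma)=(I\otimes\sigma)W\Omega$ holds for $\sigma$ and also for $\omega$. It shows that
\begin{equation}\label{galois}
f\otimes h\mapsto\big(g\mapsto(g\cdot f)h\big)\quad\text{is a contraction }H\otimes H\to L^2(G;H),
\end{equation}
and that $((g\cdot f)h)^\sigma=(g\cdot f^\sigma)h^\sigma$ for almost all $g$.

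Let $H_r$ be the spectral subspace of $H$ for the action of $V$ which corresponds to the ball of radius $r$. It is $G$-invariant. Choose a Schwartz function $\varphi_r$ on $V$ with $f=\int_V\varphi_r(b)\,b\cdot f\,db$ for $f\in H_r$, and put $C_r=\|\varphi_r\|_2$. Integrating \eqref{galois} against $\varphi_r$, we see that
\begin{equation}\label{galoisK}
f\otimes h\mapsto\big(k\mapsto(k\cdot f)h\big)\quad\text{maps }H_r\otimes H\to L^2(K;H)\text{ with norm at most }C_r .
\end{equation}
Let $\mathcal S$ be the space of $K$-finite vectors in $\bigcup_rH_r$. It is dense in $H$, consists of smooth vectors and is invariant under $\mathfrak g$. Integrating \eqref{galoisK} against a trigonometric polynomial on $K$ shows that multiplication by $f\in\mathcal S$ is bounded on $H$, and that $(fh)^\sigma=f^\sigma h^\sigma$. It follows that $\mathcal S$ is an algebra.

Let $\Trig K$ denote the algebra of trigonometric polynomials on $K$. For $f\in\mathcal S$, both $f$ and $f^\sigma$ are finite sums of functions
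\begin{equation}\label{shape}
kv\mapsto p(k)\phi(k.v),
\end{equation}
where $p\in\Trig K$ and $\phi\in L^2(V)$ has compactly supported Fourier transform. In particular they are bounded.

\subsection{\textsc{The Antipode Identity and Complexification}}

For general groups, the implication $(iii)\Rightarrow(i)$ below is proved in \cite[Theorem 4.5]{GT} under the assumption $\ker\Omega^*=\{0\}$. For motion groups no assumption is needed. The first step of the proof is in the spirit of the classical theory of invariant function algebras on compact groups \cite{Wolf}.

\begin{thm}\label{criterion}
For $G=V\rtimes K$ and $\sigma\in\spec A(G,\omega)$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] the operator $\omega\xi\mapsto\sigma\xi$ is closable with closure in $G_{\mathbb C,\lambda}$;
\item[$(ii)$] $\sigma=T\omega$ for some $T\in G_{\mathbb C,\lambda}$;
\item[$(iii)$] $S(\sigma)\sigma=S(\omega)\omega$.
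\end{enumerate}
\end{thm}
\begin{proof}
Clearly $(i)$ implies $(ii)$. If $(ii)$ holds then $\sigma^*\supset\omega^*T^*$, so $\sigma^*(\h)\cap\omega^*(\h)\neq\{0\}$ and $(iii)$ follows.

Assume $(iii)$. Let $\mathcal G$ be the closure of $\{(f,f^\sigma)\;|\;f\in H\}$ in $\h\oplus\h=L^2(G\sqcup G)$. Let $\mathcal G^\circ$ be its annihilator for the bilinear form
$$[(\xi,\xi'),(\eta,\eta')]=\int_G\xi\eta-\int_G\xi'\eta' .$$
Then $(iii)$ says that $\mathcal G\subset\mathcal G^\circ$. Our aim is to prove equality. Put
$$\mathcal M=\{m\in L^\infty(G\sqcup G)\;|\;m\mathcal G\subset\mathcal G\}.$$
This is a weak$^*$ closed unital algebra, invariant under right translations, and it contains $(f,f^\sigma)$ for $f\in\mathcal S$. It does not contain $(1,0)$, since $\h\oplus0$ is not contained in its own annihilator. So the only $G$-invariant elements of $\mathcal M$ are the multiples of $(1,1)$.

Let $\mathcal P\subset\mathcal M\cap\mathcal G$ be the span of the pairs $(fh,f^\sigma h^\sigma)$ with $f,h\in\mathcal S$. For $\zeta\in V$ put $\chi_\zeta(kv)=e^{i\langle\zeta,v\rangle}$ on both copies of $G$. The components of any $F\in\mathcal P$ are sums of functions \eqref{shape} with $\phi\in L^1(V)$. Hence
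\begin{equation}\label{average}
\int_Ve^{-i\langle\zeta,b\rangle}\,b\cdot F\,db=m_\zeta\chi_\zeta,
\end{equation}
where $m_\zeta\in C(K\sqcup K)$ depends continuously on $\zeta$ and $m_0$ is $K$-finite. The integrals over balls converge boundedly and pointwise, so $m_\zeta\chi_\zeta\in\mathcal M$.

\emph{Step 1: functions on $K$.} Let $\mathcal C=\mathcal M\cap C(K\sqcup K)$, and let $\mathcal C_0$ be the algebra of its $K$-finite elements. Since $\mathcal S$ is dense in $\h$, the first components of the functions $m_0$ form an invariant subspace of $\Trig K$ which is dense in $L^1(K)$. So they exhaust $\Trig K$, and the first coordinate map $\mathcal C_0\to\Trig K$ is onto.

This map is also injective. Let $u$ be a unitary matrix representation of $K$ with $\det u=1$. An equivariant section lifts $u$ to a matrix over $\mathcal C_0$ of the form $(u,cu)$, with $c$ constant. Its determinant $(1,\det c)$ is invariant, so $\det c=1$. By Cramer's rule, $(u,cu)^{-1}$ has entries in $\mathcal C_0$. If the kernel were non-zero, it would contain the entries of a non-zero row $(0,c'u)$ for some such $u$. Multiplying by $(u,cu)^{-1}$ would give the non-zero invariant row $(0,c'c^{-1})$, which is impossible.

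Thus $\mathcal C_0=\{(p,Ap)\;|\;p\in\Trig K\}$, where $A$ is an automorphism of $\Trig K$ commuting with right translations. In particular $A$ preserves the isotypic components and the Haar integral.

\emph{Step 2: exponentials.} By Step 1 we can fix $F\in\mathcal P$ with $m_0=(1,1)$. For small $\zeta$ put $\ell_\zeta=\log m_\zeta$. If $\zeta_1+\zeta_2+\zeta_3=0$ and the $\zeta_i$ are small, then $m_{\zeta_1}m_{\zeta_2}m_{\zeta_3}$ is an element of $\mathcal C$ close to $1$. Hence $\ell_{\zeta_1}+\ell_{\zeta_2}+\ell_{\zeta_3}\in\mathcal C$. In the same way $k\cdot\chi_\zeta=\chi_{k.\zeta}$ gives $k\cdot\ell_\zeta+\ell_{-k.\zeta}\in\mathcal C$. So the continuous map $\zeta\mapsto\ell_\zeta+\mathcal C$ agrees near $0$ with an equivariant real-linear map $V\to C(K\sqcup K)/\mathcal C$.

Lift this map to an equivariant real-linear map $(L_1,L_2):V\to C(K\sqcup K)$ by averaging over $K$. Its values are $K$-finite, so after subtracting $(L_1,AL_1)$ we may assume that $L_1=0$. Put $B_\zeta=\exp L_2(\zeta)$. As $\mathcal C$ is closed under exponentials,
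$$(1,B_\zeta)\chi_\zeta\in\mathcal M$$
for small $\zeta$, and then for all $\zeta$ by taking powers.

\emph{Step 3: $\mathcal G=\mathcal G^\circ$.} Let $\mathcal G_0$ be the closed span in $\h\oplus\h$ of the functions
$$m=\int_Va(\zeta)\,(p,B_\zeta Ap)\,\chi_\zeta\,d\zeta,\qquad a\in C_c(V),\ p\in\Trig K .$$
Each $m$ is square integrable and lies in $\mathcal M$. The functions $F_n=\int_{|b|\leq n}b\cdot F\,db$ lie in $\mathcal G$ and tend to $(1,1)$ boundedly and pointwise. Hence $m=\lim mF_n\in\mathcal G$, and $\mathcal G_0\subset\mathcal G$.

The Fourier transform in $v$ turns $\mathcal G_0$ into the direct integral of the graphs of the operators $B_\zeta\bar A$, where $\bar A$ is the closure of $A$ in $L^2(K)$. The bilinear form pairs the fibres at $\zeta$ and $-\zeta$, and $B_{-\zeta}=B_\zeta^{-1}$. The graph of $\bar A$ is its own annihilator, as one sees on each pair of conjugate isotypic components by counting dimensions. Therefore $\mathcal G_0^\circ=\mathcal G_0$, and
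$$\mathcal G_0\subset\mathcal G\subset\mathcal G^\circ\subset\mathcal G_0^\circ=\mathcal G_0 .$$

\emph{Step 4: conclusion.} Both coordinate projections of $\mathcal G=\mathcal G_0$ have dense range. Together with $\mathcal G=\mathcal G^\circ$, this shows that $\mathcal G$ is the graph of a closed, densely defined, injective operator $T$ with $T^*=JT^{-1}J$. It is affiliated with $VN(G)$ because $\mathcal G$ is invariant under $VN(G)'$. We have
$$\Gamma(T)(\omega\otimes\omega)=\Gamma(T)\Gamma(\omega)\Omega=\Gamma(\sigma)\Omega=\sigma\otimes\sigma,$$
so $T\otimes T\subset\Gamma(T)$. Since $W$ commutes with complex conjugation, both of these operators satisfy $R^*=JR^{-1}J$. Taking adjoints gives the reverse inclusion, and $T\in G_{\mathbb C,\lambda}$.
\end{proof}

\subsection{\textsc{The Classification}}

By \eqref{galois}, products of translates are square integrable over $G$ in the norm of $H$. We need to integrate them, and the next lemma supplies the required gain for products of three factors. Its proof uses a dyadic splitting of the kind familiar from real interpolation.

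For a function $\mu:\widehat K\to[1,\infty)$ put
$$\|z\|_\mu^2=\sum_{\pi\in\widehat K}\mu(\pi)\|z_\pi\|_H^2=\|\mu^{1/2}z\|_H^2,\qquad\nu=\sum_{\pi\in\widehat K}\frac{d_\pi^2}{\mu(\pi)},$$
where $z_\pi$ is the isotypic component of $z\in H$ and $d_\pi=\dim\pi$.

\begin{lem}\label{cubic}
Assume that $\nu<\infty$. There is a constant $C$, depending on $r$ but not on $\mu$, such that
$$\Big\|\int_K\xi(k)\,k\cdot(z_1z_2z_3)\,dk\Big\|_H\leq C\nu^{1/2}\|\xi\|_2\,\|z_1\|_\mu\|z_2\|_\mu\|z_3\|_\mu$$
for all $\xi\in L^2(K)$ and all $z_1,z_2,z_3\in H_r$ with $\|z_i\|_\mu<\infty$.
\end{lem}
\begin{proof}
Integrate \eqref{galoisK} against $d_\pi\overline{\mathrm{tr}\,\pi}$. This shows that the multiplication $\mathsf m(z\otimes h)=zh$ has norm at most $C_rd_\pi$ on $(H_r)_\pi\otimes H$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{mult}
\|\mathsf m\Psi\|_H\leq C_r\nu^{1/2}\|(\mu^{1/2}\otimes I)\Psi\|,\qquad\Psi\in H_r\otimes H .
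\end{equation}
In particular the triple product is continuous for $\|\cdot\|_\mu$. So we may assume that the $z_i$ are $K$-finite and $\|z_i\|_\mu=1$.

Let $z$ be one of them. Write each isotypic component of $H_r$ as the tensor product of the space of $\pi$ with a multiplicity space, and take the Schmidt decomposition $z_\pi=\sum_{n\leq d_\pi}s_{\pi,n}e_{\pi,n}$. Each unit vector $e=e_{\pi,n}$ lies in an irreducible subspace, so $e=\int_Kd_\pi\overline{\langle k\cdot e,e\rangle}\,k\cdot e\,dk$. By \eqref{galoisK},
\begin{equation}\label{one}
\|zh\|_H\leq C_r\Big(\sum_{\pi,n}d_\pi^{1/2}s_{\pi,n}\Big)\|h\|_H .
\end{equation}
Put $\Lambda_{\pi,n}=s_{\pi,n}(\nu\mu(\pi)/d_\pi)^{1/2}$ and $\Lambda=\max\Lambda_{\pi,n}$. The Plancherel formula on $K$ gives
$$\Big\|\int_K\eta(k)\,k\cdot\mu^{1/2}z\,dk\Big\|_H\leq\nu^{-1/2}\Lambda\|\eta\|_2,\qquad\eta\in L^2(K).$$
This bound persists for functions $\eta$ with values in a Hilbert space. Taking $\eta(k)=\xi(k)\,k\cdot h$ and using \eqref{mult}, we get
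\begin{equation}\label{infty}
\Big\|\int_K\xi(k)\,k\cdot(zh)\,dk\Big\|_H\leq C_r\Lambda\|\xi\|_2\|h\|_H .
\end{equation}

Now split $z=\sum_{j\geq0}z^{(j)}$. Here $z^{(0)}$ collects the terms with $\Lambda_{\pi,n}\leq1$, and for $j\geq1$, $z^{(j)}$ collects those with $2^{j-1}<\Lambda_{\pi,n}\leq2^j$. Both \eqref{one} and \eqref{infty} apply to each piece. For $z^{(0)}$ the sum in \eqref{one} is at most $\nu^{1/2}$ by Cauchy-Schwarz. A term of $z^{(j)}$ with $j\geq1$ satisfies $d_\pi^{1/2}s_{\pi,n}\leq2^{1-j}\nu^{1/2}\mu(\pi)s_{\pi,n}^2$. Hence
$$\|z^{(j)}h\|_H\leq2^{1-j}C_r\nu^{1/2}\,t_j(z)\,\|h\|_H,$$
where $t_0(z)=1$ and $t_j(z)=\|z^{(j)}\|_\mu^2$ for $j\geq1$. Note that $\sum_jt_j(z)\leq2$.

Expand $z_1z_2z_3$ accordingly. By symmetry it suffices to treat the terms with $j_1\geq j_2\geq j_3$. Apply \eqref{infty} to $z_3^{(j_3)}$ with $h=z_1^{(j_1)}z_2^{(j_2)}$, and then the last estimate to $z_1^{(j_1)}$. The term contributes at most $2C_r^2\nu^{1/2}\|\xi\|_2\,2^{j_3-j_1}t_{j_1}(z_1)$. Finally,
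$$\sum_{j_1\geq j_2\geq j_3}2^{j_3-j_1}t_{j_1}(z_1)\leq2\sum_{n\geq0}(n+1)2^{-n}=8 .\qedhere$$
\end{proof}

\begin{prop}\label{cauchy}
Let $G=\prod_{i}(V_i\rtimes K_i)$ be a finite product of motion groups such that every non-zero vector of $V_i$ has finite stabiliser in $K_i$. Then \eqref{anti} holds for every weight inverse $\omega$ and every $\sigma\in\spec A(G,\omega)$.
\end{prop}
\begin{proof}
Write $V=\bigoplus V_i$, $K=\prod K_i$ and $n_i=\dim K_i$. For $b\in V$ put $R_i=1+|b_i|$ and $N(b)=\prod_iR_i^{n_i}$. The orbit maps $k\mapsto k.u$ of the unit vectors $u\in V_i$ form a compact family of immersions of $K_i$. Hence, for every unit cube $Q\subset V$,
\begin{equation}\label{orbit}
|\{k\in K\;|\;k.b\in Q\}|\leq C/N(b).
\end{equation}
Here and below $C$ denotes constants independent of $b$. Let $\mathcal L_i\geq0$ be the Laplacian of a bi-invariant metric on $K_i$, and put
$$\mu_b=\prod_i(1+R_i^{-2}\mathcal L_i)^{2n_i},$$
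regarded as a function on $\widehat K$. By Weyl's law the corresponding sum satisfies $\nu_b\leq CN(b)$.

Fix $f,h\in\mathcal S$. Choose a finite-dimensional $K$-invariant subspace $E_0\subset H_r$ containing them. Let $E\subset\mathcal S\cap H_r$ be the span of the $\mathfrak g$-derivatives of order at most $2\dim K$ of the elements of $E_0$, and let $(f_l)$ be an orthonormal basis of $E$. Put
$$\gamma(b)^2=\sum_{l,l'}\|(b\cdot f_l)f_{l'}\|_H^2 .$$
Since $E$ is $K$-invariant, $\gamma$ is $K$-invariant, and \eqref{galois} gives $\gamma\in L^2(V)$. The reproducing formula on $H_r$ yields $\gamma(b)^2\leq C\int_V|\varphi_r(v-b)|\gamma(v)^2dv$. Averaging this over the orbit of $b$ and using \eqref{orbit}, we obtain
\begin{equation}\label{pointwise}
\gamma(b)^2\leq C/N(b).
\end{equation}

Let $h'\in E_0$. For $X\in\mathfrak k_i$,
$$X\cdot\big((b\cdot f)h'\big)=\big(b\cdot(\Ad(b^{-1})X\cdot f)\big)h'+(b\cdot f)(X\cdot h'),$$
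and $|\Ad(b^{-1})X|\leq CR_i|X|$. So each derivative along $K_i$ costs at most a factor $CR_i$, and $\|(b\cdot f)h'\|_{\mu_b}\leq C\gamma(b)\|h'\|_H$. Also $(b\cdot f)h'\in H_{2r}$. Consider
$$\Phi(b)=\int_K(kb\cdot f^3)\,h^3\,dk=\int_Kk\cdot\big((b\cdot f)(k^{-1}\cdot h)\big)^3\,dk .$$
Expand $k^{-1}\cdot h$ in a basis of $E_0$. Then \Lem~\ref{cubic} and \eqref{pointwise} give
$$\|\Phi(b)\|_H\leq CN(b)^{1/2}\gamma(b)^3\leq C\gamma(b)^2 .$$

Thus $\int_V\Phi(b)\,db$ converges in $H$. As a function on $G$ it equals $(\int_Gf^3)h^3$. Applying the bounded map $(\cdot)^\sigma$ under the integral, we find that
$$\Big(\int_Gf^3\Big)(h^\sigma)^3=\Big(\int_G(f^\sigma)^3\Big)(h^\sigma)^3 .$$
Since $\sigma\neq0$, we can choose $h$ with $h^\sigma\neq0$. So $\int_Gf^3=\int_G(f^\sigma)^3$ for all $f\in\mathcal S$. By polarisation and density,
$$\int_G(\omega\xi)f^2=\int_G(\sigma\xi)(f^\sigma)^2,\qquad\xi\in\h,\ f\in\mathcal S .$$
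For $f\neq0$ this says that $\sigma^*J(f^\sigma)^2=\omega^*Jf^2\neq0$. Hence $\sigma^*(\h)\cap\omega^*(\h)\neq\{0\}$, and \eqref{anti} follows.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $K$ be a compact connected Lie group acting linearly on a finite-dimensional real vector space $V$, and let $G=V\rtimes K$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $G$ is tame;
\item[$(ii)$] $\spec A(G,\omega)\subset G_{\mathbb C,\lambda}$ for every weight inverse $\omega$;
\item[$(iii)$] $G$ is not wild;
\item[$(iv)$] the stabiliser $\mathfrak k_v$ is an ideal of $\mathfrak k$ for every $v\in V$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ were noted in Section 2, and $(iii)\Rightarrow(iv)$ is \Cor~\ref{stab}.

Assume $(iv)$. Decompose $V=\bigoplus V_i$ into irreducible subspaces, and let $K_i$ be the image of $K$ in $GL(V_i)$. Let $v\in V_i$ be non-zero. The vectors of $V_i$ annihilated by the ideal $\mathfrak k_v$ form a non-zero invariant subspace, so $\mathfrak k_v$ annihilates $V_i$. Hence $v$ has finite stabiliser in $K_i$.

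Now $G$ is a closed subgroup of $K\times\prod_i(V_i\rtimes K_i)$. \Prop~\ref{cauchy} applies to this product, with the factor $K$ acting on the zero space. By \Lem~\ref{sub}, the identity \eqref{anti} holds on $G$ for all $\omega$ and $\sigma$. So $G$ is tame by \Thm~\ref{criterion}.
\end{proof}

\begin{example}
A compact connected linear group has finite stabilisers on non-zero vectors only if no weight has a kernel, which forces its rank to be at most one. So $(iv)$ says that the image of $K$ on each irreducible summand of $V$ is trivial, a circle, or a copy of $SU(2)$. In particular:
\begin{enumerate}
\item $E(n)$ is tame for $n\leq2$ and wild for $n\geq3$;
\item $\mathbb C^n\rtimes SU(2)$, with the irreducible action and $n\geq2$, is tame for even $n$ and wild for odd $n$;
\item $\mathbb C^2\rtimes U(2)$ is wild, although its cocompact normal subgroup $\mathbb C^2\rtimes SU(2)$ is tame.
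\end{enumerate}
\end{example}

\section{\textsc{Some remarks and open questions}}

\Thm~\ref{main} and \Thm~\ref{lie} decide the conjecture for every connected Lie group with abelian radical. If the Levi factor is compact, the group is a motion group. Otherwise some $\ad D$ has a non-zero real eigenvalue, and the group is wild. For general Lie groups we have only a necessary condition for \eqref{conj}.

\begin{question}
Is a connected Lie group tame whenever, for every $D\in\mathfrak g$, the centraliser of $D$ acts boundedly on $\mathfrak g^1(D)$? Does every group for which \eqref{conj} fails have to be wild?
\end{question}

\Thm~\ref{criterion} holds on wild motion groups too, where it identifies the part of the spectrum that lies in the complexification. Its proof relies on the normal subgroup $V$.

\begin{question}
On an arbitrary locally compact group, does $S(\sigma)\sigma=S(\omega)\omega$ imply that $\sigma=T\omega$ for some $T\in G_{\mathbb C,\lambda}$?
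\end{question}

The proof of \Prop~\ref{cont} uses the decay of $\|x^*\lambda(g)x\|$ for all $x\in C_r^*(G)$, which is impossible on a non-compact amenable group.

\begin{question}
Does \eqref{conj} hold on $E(3)$ for weight inverses in the sense of \cite{ORS}?
\end{question}

\end{document}
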